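# Fisher–Hartwig asymptotics for Bessel determinants under the sharp $H^{1/2}$ condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basor and Ehrhardt proved a Szegő–Akhiezer–Kac formula for truncated Bessel operators whose symbol has a continuous, piecewise $C^2$ logarithm. We extend it to symbols with a power singularity at the origin and finitely many root and jump singularities, all with complex exponents. The logarithm of the regular part need only lie in $L^1\cap H^{1/2}$, so it may be complex, discontinuous and unbounded. A special case proves a conjecture of Belitsky and Korchemsky. For bounded real logarithms we show that the $H^{1/2}$ condition is also necessary.

## 1. Introduction and results

Fix $\nu>-1$ and put
$$j_t(x)=\sqrt{xt}\,J_\nu(xt),\qquad K_\tau(t,t')=\int_0^\tau j_t(x)j_{t'}(x)\,dx .$$
Then $K_\tau(t,t)\le C_\tau\min(1,t)^{2\nu+1}$. Hence the truncated Bessel operator $B_\tau(a)=\int_0^\infty a(t)\,j_t\otimes j_t\,dt$ is trace class on $L^2(0,\tau)$ whenever
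$$\int_0^\infty|a(t)|\min(1,t)^{2\nu+1}dt<\infty. \tag{1}$$
For $\sigma=1+a$ we study
$$D_\tau(\sigma)=\det(I+B_\tau(a))=\sum_{p\ge0}\frac1{p!}\int_{\mathbb R_+^p}\det[K_\tau(y_i,y_k)]\prod_{i=1}^p a(y_i)\,dy_i. \tag{2}$$
Write $\hat b(x)=\frac1\pi\int_0^\infty b(t)\cos xt\,dt$ and
$$\mathcal H=\Big\{b\in L^1(\mathbb R_+;\mathbb C):\ \int_0^\infty x|\hat b(x)|^2dx<\infty\Big\}.$$
Thus $b\in\mathcal H$ if and only if its even extension lies in $L^1\cap H^{1/2}(\mathbb R)$. Barnes' function is denoted by $G$.

### Previous results

**Regular symbols.** Improving on Basor [1], Basor and Ehrhardt [2] proved
$$D_\tau(e^b)\sim\exp\Big(\tau\hat b(0)-\frac\nu2b(0)+\frac12\int_0^\infty x\hat b(x)^2dx\Big). \tag{3}$$
They assume that $b\in L^1\cap L^\infty$ is continuous, piecewise $C^2$ and vanishes at infinity, with $(1+t)^{-1/2}b'\in L^1$ and $b''\in L^1$. Gorbunov [11] found an exact formula for the remainder, and the rate $O(\tau^{-1/2})$, under weighted $H^3$ conditions. Both classes are proper subsets of $\mathcal H$. For Toeplitz determinants, $H^{1/2}$ has long been known to be the sharp condition [12].

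**Jumps.** Positive step functions were treated by Bothner, Its and Prokhorov [7] (one jump) and by Charlier [8] (several jumps). For $\nu=\pm\frac12$ see also [4].

**A singularity at the origin.** Basor and Ehrhardt [3] treated the single symbol $(t^2/(1+t^2))^\gamma$ in two cases: $\nu=-\frac12$ with $-\frac12<\Re\gamma<\frac32$, and $\nu=\frac12$ with $-1<\Re\gamma<\frac12$. Belitsky and Korchemsky [6, Appendix A] conjectured the asymptotics for general order and with an additional smooth factor. I know of no earlier proof of this conjecture, and of no result for general $\nu$ with root singularities in $(0,\infty)$.

### New results

Let $m\ge0$ and $0<t_1<\dots<t_m$. Take complex parameters with
$$\Re\gamma>-1-\nu,\qquad \Re\alpha_j>-\tfrac12,\qquad|\Re\beta_j|<\tfrac12. \tag{4}$$
For $b\in\mathcal H$ put
$$\ell(t)=b(t)+\gamma\log\frac{t^2}{1+t^2}+\sum_{j=1}^m\Big(2\alpha_j\log\frac{|t^2-t_j^2|}{1+t^2}+2\pi i\beta_j\mathbf 1_{(0,t_j)}(t)\Big).$$
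Then $\ell\in L^1(\mathbb R_+)$. Define
$$S_\tau(\ell)=\tau\hat\ell(0)+\int_0^\infty\Big(\frac x2\hat\ell(x)^2-\nu\hat\ell(x)\Big)e^{-x/(2\tau)}dx,$$
$$E(\alpha,\beta)=\frac{G(1+\alpha+\beta)G(1+\alpha-\beta)}{G(1+2\alpha)}.$$

**Theorem 1.** *For every $b\in\mathcal H$ and all parameters satisfying (4), the function $e^\ell-1$ satisfies (1), and*
$$\lim_{\tau\to\infty}D_\tau(e^\ell)\,e^{-S_\tau(\ell)}=E_*:=2^{-\gamma^2-2\nu\gamma}(2\pi)^{\gamma/2}\frac{G(1+\nu)}{G(1+\nu+\gamma)}\prod_{j=1}^mE(\alpha_j,\beta_j).$$

The constant $E_*$ is nonzero. To make $S_\tau$ explicit, set
$$t_0=0,\quad t_{-j}=-t_j,\quad \gamma_0=\gamma,\quad\gamma_{\pm j}=\alpha_j\pm\beta_j,\quad\omega=\sum_{|j|\le m}\gamma_j,\quad \epsilon=\frac1{2\tau},$$
and let $b_+(\zeta)=\int_0^\infty\hat b(x)e^{i\zeta x}dx$ for $\Im\zeta>0$.

**Corollary 2.** (a) *Formula (3) holds for every $b\in\mathcal H$ if $b(0)$ is replaced by the Poisson mean*
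$$b_\epsilon(0)=\frac2\pi\int_0^\infty\frac{\epsilon\,b(t)}{\epsilon^2+t^2}\,dt.$$
*In particular, (3) holds unchanged for every $b\in\mathcal H$ that is continuous at $0$.*

(b) *In general, with principal branches,*
$$D_\tau(e^\ell)\sim E_*E_{**}\,e^{\tau\hat\ell(0)}(2\tau)^{\nu\gamma+\gamma^2/2+\sum_{j=1}^m(\alpha_j^2-\beta_j^2)}\exp\Big(-\nu b_+(i\epsilon)-\sum_{|j|\le m}\gamma_jb_+(i\epsilon-t_j)\Big),$$
*where*
$$E_{**}=2^{-\omega^2/2}e^{\frac12\int_0^\infty x\hat b^2dx+\omega b_+(i)}\prod_{j}(1+it_j)^{\omega\gamma_j}\prod_{j\ne0}(it_j)^{-\nu\gamma_j}\prod_{j+k\ne0}(it_j+it_k)^{-\gamma_j\gamma_k/2}$$
*and $j,k$ run independently from $-m$ to $m$.*

(c) *If $m=0$, $b\in\mathcal H$ and $\hat b\in L^1$, then*
$$D_\tau(e^\ell)\sim\frac{(2\pi)^{\gamma/2}G(1+\nu)}{G(1+\nu+\gamma)}\Big(\frac\tau2\Big)^{\nu\gamma+\gamma^2/2}\exp\Big(\tau\hat\ell(0)-\frac\nu2b(0)+\frac12\int_0^\infty\Big[x\hat\ell(x)^2-\gamma^2\frac{1-e^{-x}}x\Big]dx\Big).$$

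Part (c) is the Belitsky–Korchemsky conjecture. The next theorem shows that the regularity assumption is sharp.

**Theorem 3.** *Let $b\in L^1\cap L^\infty(\mathbb R_+)$ be real. Then $e^{-\tau\hat b(0)}D_\tau(e^b)$ stays bounded as $\tau\to\infty$ if and only if $b\in\mathcal H$. It has a finite limit if and only if $b\in\mathcal H$ and $\nu\, b_\epsilon(0)$ converges as $\epsilon\to0$.*

For $b=0$, the conditions on $\gamma$ and $\alpha_j$ in (4) are exactly what (1) requires. Since $\beta_j$ matters only modulo $1$, the condition on $\beta_j$ excludes only negative real jump ratios $e^{2\pi i\beta_j}$. We do not treat that case, and we claim no rate of convergence.

**Method.** We prove a uniform theorem for Toeplitz+Hankel determinants and then take a scaling limit. Comparison with discrete determinants was used in [3, 5, 10]. We approximate the symbol, down to the scale of the particle spacing, by a Bernstein–Szegő weight; the use of such weights goes back to Szegő. The remaining factor is shown to split into one constant for each singularity. As in the classical localization method for Toeplitz determinants, these constants are then read off from known special cases.

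## 2. A uniform discrete theorem

Let $e_0=\pi^{-1/2}$ and $e_k=(2/\pi)^{1/2}\cos k\theta$ for $k\ge1$. For an even integrable function $w$ on the circle with Fourier coefficients $w_k$, put
$$\Delta_n(w)=\det\Big[\int_0^\pi e_je_kw\,d\theta\Big]_{j,k=0}^{n-1}=\tfrac12\det[w_{j-k}+w_{j+k}]_{j,k=0}^{n-1}.$$
Let $\eta_k=(1+(-1)^k)/2$. For $V=V_0+2\sum_{k\ge1}V_k\cos k\theta$ define
$$\Sigma_n(V)=nV_0+\sum_{k\ge1}\big(\tfrac12kV_k^2+\eta_kV_k\big)e^{-k/(2n)}.$$

Fix $s$ with $\Re s>-\frac12$, and $\alpha_j,\beta_j$ as in (4). Put $c_0=s$ and $c_{\pm j}=\alpha_j\pm\beta_j$. Let $n\to\infty$ along a sequence. For each $n$ choose a constant $V_0$, a series $g(z)=\sum_{k\ge1}g_kz^k$, and angles $0=\theta_0<\theta_1<\dots<\theta_m\le\pi/2$. Put $\theta_{-j}=-\theta_j$. Assume, with $C$ independent of $n$:

* **(A1)** There is $R=R_n\to\infty$ with $4R\le n|\theta_i-\theta_j|\le CR$ for $i\ne j$.
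* **(A2)** $\sum_k k|g_k|^2\min(1,k/n)\to0$.
* **(A3)** $g=f+c\log(1-\varrho z)$, where $c$ is fixed, $\varrho=\varrho_n\in[0,1)$ and $\sum_k k|f_k|^2\le C$.

Set
$$u(z)=g(z)+\sum_{|j|\le m}c_j\log(1-ze^{-i\theta_j}),\qquad V(\theta)=V_0+u(e^{i\theta})+u(e^{-i\theta}).$$
For $z=e^{i\theta}$ with $0<\theta<\pi$, this reads
$$\begin{aligned}V={}&V_0+g(z)+g(1/z)+2s\log|1-z|\\&+\sum_{j=1}^m\Big(2\alpha_j\log\big|(z-e^{i\theta_j})(z-e^{-i\theta_j})\big|+2i\beta_j(\pi\mathbf 1_{\theta<\theta_j}-\theta_j)\Big).\end{aligned} \tag{5}$$

**Theorem 4.** *Under (A1)–(A3),*
$$\Delta_n(e^V)e^{-\Sigma_n(V)}\to E_0(s)\prod_{j=1}^mE(\alpha_j,\beta_j),\qquad E_0(s)=2^{s-s^2}(2\pi)^{s/2}\frac{G(1/2)}{G(1/2+s)}.$$

We use two special cases of a theorem of Deift, Its and Krasovsky [9, Theorem 1.25]. For $\Re s>-\frac12$, $\Re\alpha>-\frac12$ and $|\Re\beta|<\frac12$,
$$\Delta_n\big(|1-e^{i\theta}|^{2s}\big)\sim2^{s-s^2/2}(2\pi)^{s/2}\frac{G(1/2)}{G(1/2+s)}\,n^{(s^2-s)/2}, \tag{6}$$
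$$\Delta_n\big(|2\cos\theta|^{2\alpha}e^{i\pi\beta\operatorname{sgn}\cos\theta}\big)\sim2^{\alpha-2\beta^2}E(\alpha,\beta)\,n^{\alpha^2-\beta^2}. \tag{7}$$
That theorem concerns fixed singularities on a fixed, sufficiently smooth background. In our application the singularities merge, and the background is rough and depends on $n$.

We also need the classical Bernstein–Szegő formulas, in a form valid for complex weights.

**Lemma 5.** *Let $q$ be a complex polynomial of degree at most $n$, with $q(0)=1$ and no zeros in $|z|\le1$. Write $-\log q=\sum_{k\ge1}v_kz^k$ and $w_q=1/(q(e^{i\theta})q(e^{-i\theta}))$. Put*
$$\phi(\theta)=(n-\tfrac12)\theta+\sum_{k\ge1} v_k\sin k\theta,\qquad P(\theta,\theta')=\frac{\sin(\phi(\theta)-\phi(\theta'))}{2\pi\sin\frac{\theta-\theta'}2},$$
*and $K(\theta,\theta')=P(\theta,\theta')+P(\theta,-\theta')$. Then $K$ has rank at most $n$. For every even $a\in L^1$,*
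$$\Delta_n((1+a)w_q)=\exp\Big(\sum_{k\ge1}\big(\tfrac12kv_k^2+\eta_kv_k\big)\Big)\det(I+\mathcal A), \tag{8}$$
*where $\mathcal A=a|a|^{-1/2}K|a|^{1/2}$ acts on $L^2(0,\pi)$.*

*Proof.* Write $q=\prod_{j=1}^n(1-\zeta_jz)$ with $|\zeta_j|<1$. Both sides of (8), and all minors of $K$, are holomorphic in the $\zeta_j$. So we may assume that the $\zeta_j$ are real, nonzero and distinct.

Let $y=2\cos\theta$ and $p_j=\prod_{i\ne j}(1+\zeta_i^2-\zeta_iy)$. By Poisson's formula,
$$\int_0^\pi p_jw_q\cos k\theta\,d\theta=\frac{\pi\zeta_j^k}{1-\zeta_j^2}.$$
The coefficient matrix of $p_1,\dots,p_n$ in the basis $1,y,\dots,y^{n-1}$ has determinant $\pm\prod_{i<j}(\zeta_j-\zeta_i)(1-\zeta_i\zeta_j)$, as one sees by evaluating at $y=\zeta_i+\zeta_i^{-1}$. By Vandermonde's formula, $\Delta_n(w_q)$ is therefore a constant multiple of $\prod_{i\le j}(1-\zeta_i\zeta_j)^{-1}$. Letting $\zeta\to0$ shows that the constant is $1$. Since $kv_k=\sum_j\zeta_j^k$, this proves (8) for $a=0$.

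Next, $\Theta=z^{2n-1}q(1/z)/q(z)=e^{2i\phi}$ is a Blaschke product of degree $2n-1$. The space $H^2\ominus\Theta H^2=\{p/q:\deg p\le2n-2\}$ has reproducing kernel
$$\frac{1-\Theta(z)\overline{\Theta(z')}}{2\pi(1-z\overline{z'})}.$$
Multiply this space by the unimodular function $z^{1-n}q/|q|=e^{i\theta/2-i\phi}$. We find that $P$ is the kernel of the orthogonal projection of $L^2(-\pi,\pi)$ onto $\sqrt{w_q}\operatorname{span}\{z^k:|k|<n\}$. Taking even parts, $K$ is the kernel of the orthogonal projection of $L^2(0,\pi)$ onto $\sqrt{w_q}\operatorname{span}\{e_0,\dots,e_{n-1}\}$. Hence $\Delta_n((1+a)w_q)/\Delta_n(w_q)=\det(I+\mathcal A)$. ∎

## 3. Proof of Theorem 4

We may take $V_0=0$. We work in the variable $x=n\theta\in\mathbb T_n=\mathbb R/2\pi n\mathbb Z$, and all function norms refer to $dx$. Let $|x|_n$ be the distance from $x$ to $2\pi n\mathbb Z$, and put
$$\langle x\rangle=1+|x|_n,\qquad x_j=n\theta_j,\qquad d(x)=\min_{|j|\le m}|x-x_j|_n,\qquad\Omega_A=\{d\le A\}.$$
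Constants $C$ do not depend on $n$. A function $\kappa$ and a number $L\ge1$, both independent of $n$, are fixed in Step 2. We use three definitions.

* A sequence of functions $F$ on $\mathbb T_n$ is **tight** if it is bounded in $L^2(\Omega_1^c)$ and $\lim_{A\to\infty}\limsup_n\|F\|_{L^2(\Omega_A^c)}=0$.
* It **has local limits** if each $F(x_j+\cdot)$ converges in $L^1_{\rm loc}(\mathbb R)$ to a function that depends only on $\kappa$, $L$, $c_j$, $c_{-j}$ and on whether $j=0$.
* A sequence of numbers **splits** if it converges to $\lambda_0(s)+\sum_{j=1}^m\lambda(\alpha_j,\beta_j)$, where the functions $\lambda_0,\lambda$ depend only on $\kappa$ and $L$.

The following principle is used repeatedly.

**(P)** *Suppose $F$ has local limits and $|F|\le F_1F_2$ on $\Omega_1^c$, with $F_1$ tight and $F_2$ bounded in $L^2(\Omega_1^c)$. Then $\int_{\mathbb T_n}F$ splits.*

Indeed, $F$ is bounded in $L^1$, so its local limits are integrable on $\mathbb R$. The integral over $\Omega_A$ tends to the sum of their integrals over $[-A,A]$. By Cauchy–Schwarz, the integral over $\Omega_A^c$ vanishes as $n\to\infty$ and then $A\to\infty$.

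### Step 1. Smoothing at scale $L$

Put $U(x)=u(e^{(ix-L)/n})$ and $Y(x)=u(e^{ix/n})-U(x)$. Write $U=U^{\rm s}+U^g$ and $Y=Y^{\rm s}+Y^g$ for the contributions of the singular sum and of $g$.

For $0\le l\le n$ we have $|1-e^{(ix-l)/n}|\asymp(l+|x|_n)/n$, with absolute constants. Hence
$$|(U^{\rm s})'(x)|\le C_0\sum_j\frac{|c_j|}{L+|x-x_j|_n},\qquad|Y^{\rm s}(x)|\le\frac{C}{d(x)}, \tag{9}$$
where $C_0$ is absolute. By (A1), uniformly for bounded $y$,
$$(U^{\rm s})'(x_j+y)\to\frac{c_j}{y+iL},\qquad Y^{\rm s}(x_j+y)-c_j\log\frac y{y+iL}\to0. \tag{10}$$

By (A2), for $p=1,2$,
$$\|(U^g)^{(p)}\|_2^2=2\pi\sum_k k|g_k|^2(k/n)^{2p-1}e^{-2Lk/n}\to0.$$
So $(U^g)'\to0$ in $L^2$ and, by Sobolev's inequality, uniformly. Thus $U'$ is tight, is bounded in $L^2\cap L^\infty$, and has the locally uniform limits in (10).

The Fourier coefficients of $Y^g$ are $y_k=g_k(1-e^{-Lk/n})$. By (A2), $\sigma_n^2:=\sum_k(n+k)|y_k|^2\to0$. For $p>2$ and $1/r=1/2-1/p$, the Hausdorff–Young and Hölder inequalities give
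$$\|Y^g\|_p\le(2\pi n)^{1/p}\sigma_n\Big(\sum_{k\ge1}(n+k)^{-r/2}\Big)^{1/r}\le C\sqrt p\,\sigma_n, \tag{11}$$
because the sum is at most $\frac{p-2}2n^{1-r/2}$. The final bound also holds for $p=2$, by Parseval. Put $h^g(x)=Y^g(x)+Y^g(-x)$. Expanding the exponential gives
$$\|e^{|h^g|}-1\|_p\le\sum_{k\ge1}\frac{(C\sqrt{kp}\,\sigma_n)^k}{k!}\to0\qquad(2\le p<\infty). \tag{12}$$

### Step 2. The approximating polynomial

Let $\kappa(y)$ be the multiple of $\prod_{k\ge1}\big(\sin(a_ky)/(a_ky)\big)^2$, with $a_k=k^{-3/2}/6$, whose integral is $1$. Its Fourier transform is supported in $[-1,1]$, since $2\sum a_k<1$. Counting the factors with $a_k|y|\ge e$ shows that $\kappa(y)\le Ce^{-|y|^{2/3}/C}$.

Put $\kappa_0(y)=\kappa(y)e^{\sqrt{|y|}}$, and choose $\varepsilon_0\in(0,1]$ with $\varepsilon_0\int\kappa_0(y)\sqrt{|y|}\,dy\le\frac12$. By (9) we can fix $L$, depending only on an upper bound for $\sum|c_j|$, so that $\|U'\|_2\le\varepsilon_0$ for large $n$. Then
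$$|U(x)-U(x-y)|\le\varepsilon_0\sqrt{|y|}. \tag{13}$$

Define
$$q(e^{ix/n})=\int_{\mathbb R}\kappa(y)e^{-U(x-y)}dy.$$
Convolution with $\kappa$ removes all frequencies $k/n>1$ and preserves the mean. So $q$ is a polynomial of degree at most $n$ with $q(0)=1$. The function $\delta=qe^U-1$ satisfies
$$\begin{aligned}\delta(x)&=\int\kappa(y)\big(e^{U(x)-U(x-y)}-1\big)dy,\\ \delta'(x)&=\int\kappa(y)\big(U'(x)-U'(x-y)\big)e^{U(x)-U(x-y)}dy.\end{aligned} \tag{14}$$
By (13), $|\delta|\le\frac12$. As a function of $z=e^{ix/n}$, $\delta$ is holomorphic on the closed disc and vanishes at $z=0$. By the maximum principle, $q$ has no zeros in the closed disc, and
$$v:=-\log q=U+Z,\qquad Z=-\log(1+\delta)=\sum_{k\ge1}Z_ke^{ikx/n}.$$

From (13) and (14),
$$|Z|+|Z'|\le C\big(|U'|+\kappa_1*|U'|\big),\qquad\kappa_1(t)=\kappa_0(t)+\int_{|y|\ge|t|}\kappa_0(y)\,dy,$$
and $\kappa_1\in L^1(\mathbb R)$. Moreover
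$$\big\|\kappa_1*|U'|\big\|_{L^2(\Omega_{2A}^c)}\le\|\kappa_1\|_1\|U'\|_{L^2(\Omega_A^c)}+\|U'\|_2\int_{|t|>A}\kappa_1 .$$
So $Z$ and $Z'$ are tight and bounded in $L^2\cap L^\infty$.

By (10) and dominated convergence in (14), $Z$ and $Z'$ have local limits, with locally uniform convergence. Denote the limits of $Z$ by $Z^{(j)}$. Since $d(\pi n)\ge\pi n/2$, the same argument gives $Z(\pi n)\to0$.

### Step 3. The remaining factor

We have $e^V=(1+a)w_q$, where
$$a=e^h-1,\qquad h(x)=(Y-Z)(x)+(Y-Z)(-x),\qquad\int_{\mathbb T_n}h=0.$$
Put $Q=e^{|h|}-1$. On $\Omega_1^c$ the function $h-h^g$ is bounded and tight, and $Q\le C(|h-h^g|+e^{|h^g|}-1)$ there. Using (12), we obtain
$$Q\text{ is tight},\qquad|a|\le Q,\qquad |h|\le Q,\qquad|a-h|\le Q^2. \tag{15}$$

By (10), $h(x_j+y)=h^{(j)}(y)+h^g(x_j+y)+o(1)$ locally uniformly in $y$, where
$$h^{(j)}(y)=c_j\log\frac y{y+iL}+c_{-j}\log\frac y{y-iL}-Z^{(j)}(y)-Z^{(-j)}(-y).$$
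Since $\Re(c_j+c_{-j})>-1$, we have $e^{h^{(j)}}\in L^p_{\rm loc}$ for some $p>1$. By (12) and Hölder's inequality, $a$ is integrable, and both $h$ and $a$ have local limits. Those of $a$ are $a^{(j)}=e^{h^{(j)}}-1$.

### Step 4. The kernel

In the variable $x$, the objects of Lemma 5 become
$$\phi(x)=\Big(1-\frac1{2n}\Big)x+\frac{v(x)-v(-x)}{2i},\qquad P(x,y)=\frac{\sin(\phi(x)-\phi(y))}{2\pi n\sin\frac{x-y}{2n}}.$$
The kernel $P$ is $2\pi n$-periodic in each variable. Since $\phi'$ is bounded,
$$|P(x,y)|^2\le C\langle x-y\rangle^{-2}\exp\big|2\Im\phi(x)-2\Im\phi(y)\big|. \tag{16}$$

Choose $\varepsilon\in(0,\frac14)$ such that $\vartheta:=1-2\varepsilon\ge2|\Re\beta_j|$ for all $j$. Put $W=(1+d)^{-\vartheta}$. Since $\vartheta>\frac12$, $W$ is bounded in $L^2\cap L^\infty$. We claim that
$$|P(x,y)|^2\le C\langle x-y\rangle^{-1-\varepsilon}+CR^{-3\varepsilon}W(x)W(y). \tag{17}$$

To prove this, note that $-2\Im\phi(x)=\Re(v(x)-v(-x))$. We estimate the contribution of each part of $v$.

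* The function $Z$ contributes $O(1)$. So does the term $c\log(1-\varrho z)$ in (A3), because the real part of the logarithm is even in $x$ and its imaginary part is bounded.
* Since $\log(1-e^{(ix-L)/n})=\log(\langle x\rangle/n)+O(1)$, the part $U^{\rm s}$ contributes $\log\mu(x)+O(1)$, where
$$\mu(x)=\prod_{j=1}^m\Big(\frac{\langle x-x_j\rangle}{\langle x+x_j\rangle}\Big)^{2\Re\beta_j}.$$
* For $U^f(x)=f(e^{(ix-L)/n})$, Cauchy–Schwarz and (A3) give
$$|U^f(x)-U^f(y)|^2\le C\sum_k\frac{e^{-2k/n}}k\min\Big(2,\frac{k|x-y|_n}n\Big)^2\le C\log(2+|x-y|_n).$$

The last bound costs a factor $e^{C\sqrt{\log(2+|x-y|_n)}}\le C'\langle x-y\rangle^\varepsilon$ in (16). Therefore
$$|P(x,y)|^2\le C\langle x-y\rangle^{\varepsilon-2}\Big(\frac{\mu(x)}{\mu(y)}+\frac{\mu(y)}{\mu(x)}\Big). \tag{18}$$

Suppose first that $|x-y|_n\le R$. By (A1), $\langle x-x_j\rangle\asymp\langle y-x_j\rangle$ for all but at most one $j\in\{-m,\dots,m\}$. For the remaining $j$, the ratio of these two quantities and its inverse are at most $\langle x-y\rangle$. So the bracket in (18) is at most $C\langle x-y\rangle^\vartheta$, and (17) follows.

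Suppose next that $|x-y|_n>R$. We have $\mu^{\pm1}\le C(1+R^\vartheta W)$ everywhere. Indeed, if $d(x)\ge R$, then all the $\langle x-x_j\rangle$ are comparable. Otherwise one of them equals $1+d(x)$ and the others are comparable to $R$. So the bracket in (18) is at most $C(R^\vartheta+R^{2\vartheta}W(x)W(y))$, and (17) follows again.

By Steps 1 and 2, $\phi'(x_j+\cdot)$ has a locally uniform limit $\varphi^{(j)}$. Together with (17), this gives, uniformly for bounded $x,y$,
$$P(x_i+x,x_j+y)\to\begin{cases}P^{(j)}(x,y):=\dfrac{\sin\int_y^x\varphi^{(j)}}{\pi(x-y)},&i=j,\\[2mm]0,&i\ne j.\end{cases} \tag{19}$$

### Step 5. The regularized determinant

Regard $\mathcal A$ as an operator on $L^2(0,\pi n)$, and write $\det(I+\mathcal A)=e^{\operatorname{tr}\mathcal A}\det_2(I+\mathcal A)$. Recall that $\det_2(I+\cdot)$ is Lipschitz on bounded sets of Hilbert–Schmidt operators [13, Chapter 9].

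Put $N(x)=\int_{\mathbb T_n}|P(x,y)|^2|a(y)|\,dy$. The function $a$ is bounded in $L^1(\Omega_1)$ and in $L^2(\Omega_1^c)$, and $\langle\cdot\rangle^{-1-\varepsilon}$ is bounded in $L^1\cap L^2$. So (17) and Young's inequality show that $\|N\|_2\le C$. Let $\chi_A$ be the indicator of $\Omega_A$, with $A\ge1$. Then
$$\|\mathcal A-\chi_A\mathcal A\chi_A\|_{\rm HS}^2\le C\int_{\Omega_A^c}|a|N\le C\|Q\|_{L^2(\Omega_A^c)}. \tag{20}$$

Fix $A$. After translations, $\chi_A\mathcal A\chi_A$ acts on $L^2(0,A)\oplus L^2(-A,A)^{\oplus m}$. On each of these intervals $a$ converges in $L^1$, so $|a|^{1/2}$ and $a|a|^{-1/2}$ converge in $L^2$. By (19), the operator converges in Hilbert–Schmidt norm to the direct sum of the corresponding truncations of
$$\mathcal A^{(j)}=a^{(j)}|a^{(j)}|^{-1/2}K^{(j)}|a^{(j)}|^{1/2},\qquad0\le j\le m.$$
Here $K^{(0)}(x,y)=P^{(0)}(x,y)+P^{(0)}(x,-y)$ on $\mathbb R_+$, and $K^{(j)}=P^{(j)}$ on $\mathbb R$ for $j\ge1$.

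The case $A=1$, together with (20), shows that $\|\mathcal A\|_{\rm HS}\le C$. Hence each $\mathcal A^{(j)}$ is Hilbert–Schmidt. Letting $A\to\infty$ and using (15) and (20), we get
$$\det\nolimits_2(I+\mathcal A)\to\prod_{j=0}^m\det\nolimits_2(I+\mathcal A^{(j)}). \tag{21}$$
Apart from $\kappa$ and $L$, the factor with $j=0$ depends only on $s$, and each other factor depends only on $(\alpha_j,\beta_j)$.

### Step 6. The exponent

We show that
$$\operatorname{tr}\mathcal A+\sum_{k\ge1}\big(\tfrac12kv_k^2+\eta_kv_k\big)-\Sigma_n(V)\quad\text{splits}. \tag{22}$$

*The trace.* Since $\int h=0$,
$$\operatorname{tr}\mathcal A=\frac1{2\pi}\int_{\mathbb T_n}(a-h)\phi'+\frac1{2\pi}\int_{\mathbb T_n}h(x)\frac{v'(x)+v'(-x)}{2i}\,dx+\frac12\int_{\mathbb T_n}a(x)P(x,-x)\,dx.$$
All three integrands have local limits. The function $\phi'$ is bounded, $v'$ is bounded in $L^2$, and $P(x,-x)$ is bounded in $L^2$ by (17). By (15) and (P), the trace splits.

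*Replacing $v$ by $U$.* We have $v_k=U_k+Z_k$ with $U_k=V_ke^{-Lk/n}$, and
$$\frac12\sum_k k(v_k^2-U_k^2)=\frac1{4\pi i}\int_{\mathbb T_n}Z(-x)(2U'+Z')(x)\,dx,\qquad\sum_k\eta_kZ_k=\frac{Z(0)+Z(\pi n)}2.$$
The first quantity splits by (P). The second tends to $Z^{(0)}(0)/2$, so it splits too.

*Changing the cutoff.* It remains to treat
$$T=\sum_{k\ge1}\Big(\tfrac12kV_k^2\,\xi_{2L}(k/n)+\eta_kV_k\,\xi_L(k/n)\Big),\qquad\xi_p(t)=e^{-pt}-e^{-t/2},$$
where $V_k=g_k-k^{-1}\sum_jc_je^{-ik\theta_j}$. For $p\in\{L,2L\}$ we have $|\xi_p(t)|\le Cte^{-t/2}$. So $\sum_k|\xi_p(k/n)|/k\le C$, and $\sum_kk|g_k|^2|\xi_p(k/n)|\to0$ by (A2). By Cauchy–Schwarz, all terms of $T$ that contain $g$ tend to zero.

For the other terms we use
$$\sum_{k\ge1}\frac{e^{-ik\theta}}k\,\xi_p(k/n)=\log\frac{1-e^{-i\theta-1/(2n)}}{1-e^{-i\theta-p/n}}.$$
This tends to $-\log(2p)$ if $\theta=0$, and to $0$ if $n\operatorname{dist}(\theta,2\pi\mathbb Z)\to\infty$. Apply it to the angles $\theta_i+\theta_j$, $\theta_j$ and $\theta_j+\pi$. We get
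$$T\to-\Big(\frac{s^2}2+\sum_{j=1}^m(\alpha_j^2-\beta_j^2)\Big)\log(4L)+\frac s2\log(2L).$$
This proves (22).

### Step 7. The constants

By (8), (21) and (22), there are functions $\Lambda_0,\Lambda$, depending only on $\kappa$ and $L$, such that
$$\Delta_n(e^V)e^{-\Sigma_n(V)}\to\Lambda_0(s)\prod_{j=1}^m\Lambda(\alpha_j,\beta_j).$$
The choice of $L$ depended only on an upper bound for $\sum|c_j|$. So the same $L$, and hence the same $\Lambda_0$ and $\Lambda$, serve for the following two configurations. In both we take $g=0$.

First take $m=0$. Then $V_k=-s/k$ and
$$\Sigma_n(V)=\frac{s^2}2\log(2n)-\frac s2\log n+o(1).$$
By (6), $\Lambda_0(s)=E_0(s)$. Likewise $\Lambda_0(0)=1$.

Next take $s=0$, $m=1$ and $\theta_1=\pi/2$, with $(\alpha,\beta)$ equal to any one of the given pairs. Then $kV_k=-(\alpha+\beta)i^{-k}-(\alpha-\beta)i^k$ and
$$\Sigma_n(V)=(\alpha^2-\beta^2)\log(2n)-(\alpha^2+\beta^2)\log2+\alpha\log2+o(1).$$
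By (5), $e^V$ is the weight in (7). Hence $\Lambda(\alpha,\beta)=E(\alpha,\beta)$. This proves Theorem 4. ∎

## 4. Proofs of Theorem 1 and Corollary 2

**Integrability.** Since $\hat b$ is bounded, $\int(1+x)|\hat b|^2<\infty$. The argument of (11), applied on the line, gives $\|b\|_p\le C\sqrt p$ for $p\ge2$. As $b\in L^1$, the exponential series shows that $e^b-1\in L^p$ for all $1\le p<\infty$. By (4), $t^{2\nu+1}e^{\ell-b}\in L^p_{\rm loc}[0,\infty)$ for some $p>1$. Also $e^{\ell-b}=1+O(t^{-2})$ at infinity. Hölder's inequality now gives (1) for $e^\ell-1$.

Given $\tau$ and $n$, put $M=2n/\tau$ and $\theta(t)=2\arctan(t/M)$. Define the even functions
$$V^\nu(\theta)=(2\nu+1)\log|1-e^{i\theta}|,\qquad V(\theta)=V^\nu(\theta)+\ell\big(M|\tan(\theta/2)|\big).$$

**Lemma 6.** *For fixed $\tau$, as $n\to\infty$,*
$$\frac{\Delta_n(e^V)}{\Delta_n(e^{V^\nu})}\to D_\tau(e^\ell),\qquad\Sigma_n(V)-\Sigma_n(V^\nu)\to S_\tau(\ell).$$

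*Proof.* Orthonormalizing the functions $e^{V^\nu/2}e_k$ in $L^2(0,\pi)$ gives the Jacobi functions
$$\psi_k(\theta)=N_k(\sin\tfrac\theta2)^{\nu+1/2}P_k^{(\nu,-1/2)}(\cos\theta),\qquad N_k\sim\sqrt{2k}.$$
The Mehler–Heine formula [14, Theorem 8.1.1] says that $\psi_k(y/k)\to\sqrt yJ_\nu(y)$ locally uniformly on $(0,\infty)$. The bounds in [14, Theorem 7.32.2], used at both endpoints, give
$$|\psi_k(\theta)|\le C\min(1,(k+1)\theta)^{\nu+1/2}\qquad(0<\theta<\pi).$$

The ratio of determinants equals the series (2), with $a=e^\ell-1$ and with $K_\tau$ replaced by
$$K_{\tau,n}(t,t')=\sqrt{\theta'(t)\theta'(t')}\sum_{k<n}\psi_k(\theta(t))\psi_k(\theta(t')).$$
We have $n\theta(t)\to\tau t$, $n\theta'(t)\to\tau$ and $n\theta'\le\tau$. View the sum as a Riemann sum in $y=k/n$. For fixed $t,t'$ it is dominated by $C(1+y^{2\nu+1})$, so $K_{\tau,n}\to K_\tau$ pointwise.

The bound on $\psi_k$ also gives $K_{\tau,n}(t,t)\le C_\tau\min(1,t)^{2\nu+1}$. The kernels are positive semidefinite, so their principal minors are bounded by the products of the diagonal entries. By (1) and dominated convergence in (2), the first limit follows.

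For the second limit, put $\ell_k=\frac1\pi\int_0^\infty\ell(t)\cos(k\theta(t))\theta'(t)\,dt$. Since $V^\nu_0=0$ and $V_k^\nu=-(\nu+\frac12)/k$,
$$\Sigma_n(V)-\Sigma_n(V^\nu)=n\ell_0+\sum_{k\ge1}\Big(\tfrac12k\ell_k^2-\nu\ell_k+\tfrac12(-1)^k\ell_k\Big)e^{-k/(2n)}.$$
Here $|n\ell_k/\tau|\le\|\ell\|_1/\pi$, and $n\ell_k/\tau\to\hat\ell(x)$ whenever $k\tau/n\to x$. So the sums are dominated Riemann sums of mesh $\tau/n$. In the alternating sum, the even and odd terms cancel in the limit. The other terms converge to $S_\tau(\ell)$. ∎

**Proof of Theorem 1.** Let $\tau\to\infty$ along an arbitrary sequence. By Lemma 6 we can choose a strictly increasing sequence $n=n(\tau)$ such that $M\to\infty$ and
$$D_\tau(e^\ell)e^{-S_\tau(\ell)}-\frac{\Delta_n(e^V)e^{-\Sigma_n(V)}}{\Delta_n(e^{V^\nu})e^{-\Sigma_n(V^\nu)}}\to0. \tag{23}$$
We check that Theorem 4 applies to $V$.

Put $\theta_j=\theta(t_j)$ and $\varrho=(M-1)/(M+1)$. For $z=e^{i\theta(t)}=(M+it)/(M-it)$,
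$$\frac{|t-t_j|}{\sqrt{1+t^2}}=\frac{|M+it_j|}{M+1}\cdot\frac{|z-e^{i\theta_j}|}{|1-\varrho z|}\qquad(|j|\le m).$$
So $V$ has the form (5), with
$$s=\nu+\tfrac12+\gamma,\qquad g=f-\omega\log(1-\varrho z),$$
where $f_k$, $k\ge1$, are the Fourier coefficients of $b(M|\tan(\theta/2)|)$.

Since $\theta_j\to0$ and $n\theta_j/\tau\to t_j$, (A1) holds with $R$ a small multiple of $\tau$.

Extend $b$ evenly. By Plancherel's theorem and the Möbius invariance of the double integral,
$$\sum_{k\ge1}k|f_k|^2=\frac1{8\pi^2}\iint_{\mathbb R^2}\frac{|b(t)-b(t')|^2}{(t-t')^2}\,dt\,dt'=\int_0^\infty x|\hat b(x)|^2dx. \tag{24}$$
This gives (A3).

In (A2), the logarithmic term contributes at most $|\omega|^2n^{-1}\sum_k\varrho^{2k}=O(M/n)=O(1/\tau)$. If $b\in C_c^\infty(\mathbb R)$ is even, then
$$\frac1n\sum_{k\ge1}k^2|f_k|^2=\frac1{4\pi n}\int_{\mathbb R}|b'(t)|^2\,\frac{M^2+t^2}{2M}\,dt=O(1/\tau).$$
Such functions are dense in the even part of $H^{1/2}(\mathbb R)$, and (24) holds for every $M$. By approximation, (A2) holds for all $b\in\mathcal H$.

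By Theorem 4, the quotient in (23) tends to
$$\frac{E_0(\nu+\frac12+\gamma)}{E_0(\nu+\frac12)}\prod_{j=1}^mE(\alpha_j,\beta_j)=E_*.$$
The sequence of values of $\tau$ was arbitrary, so Theorem 1 follows. ∎

**Proof of Corollary 2.** The elementary cosine transforms give
$$x\hat\ell(x)=x\hat b(x)-\sum_{|j|\le m}\gamma_j\big(e^{-it_jx}-e^{-x}\big).$$
Insert this into $S_\tau$ and evaluate the resulting Frullani integrals:
$$\begin{aligned}S_\tau(\ell)={}&\tau\hat\ell(0)+\frac12\int_0^\infty x\hat b^2e^{-\epsilon x}dx-\nu b_+(i\epsilon)-\sum_j\gamma_jb_+(i\epsilon-t_j)+\omega b_+(i+i\epsilon)\\&+\nu\sum_j\gamma_j\log\frac{1+\epsilon}{\epsilon+it_j}+\omega\sum_j\gamma_j\log(1+\epsilon+it_j)\\&-\frac{\omega^2}2\log(2+\epsilon)-\frac12\sum_{j,k}\gamma_j\gamma_k\log(\epsilon+it_j+it_k).\end{aligned}$$
Letting $\epsilon\to0$ in the terms that converge gives (b). Part (a) is the case $m=0$, $\gamma=0$, because $2b_+(i\epsilon)=b_\epsilon(0)$. Part (c) follows from Theorem 1 together with
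$$\int_0^\infty\frac{1-e^{-x}}xe^{-\epsilon x}dx=\log(2\tau)+o(1),\qquad\int_0^\infty\hat b(x)\,dx=\frac{b(0)}2.\qquad∎$$

## 5. Proof of Theorem 3

We have $|b_\epsilon(0)|\le\|b\|_\infty$. By Corollary 2(a), it therefore suffices to show that $b\in\mathcal H$ whenever
$$\log D_\tau(e^b)-\tau\hat b(0)\le C\quad\text{for all large }\tau. \tag{25}$$

We use Berezin's convexity argument. Let $a=e^b-1$ and $c=\frac12e^{-2\|b\|_\infty}$. The function $F(y)=\log(1+y)+cy^2$ is concave on $(-1,e^{\|b\|_\infty}-1]$.

Let $(\varphi_k)$ be an orthonormal eigenbasis of $B_\tau(a)$, with eigenvalues $\lambda_k$, and put $p_k(t)=|\int_0^\tau j_t\varphi_k\,dx|^2$. The Hankel transform is unitary, so each $p_k$ is a probability density and $\int K_\tau(t,t')^2dt'=K_\tau(t,t)$. Also $\lambda_k=\int ap_k$ and $\sum_kp_k(t)=K_\tau(t,t)$.

Jensen's inequality gives $F(\lambda_k)\ge\int F(a)p_k$. Sum over $k$ and use $\sum_k\lambda_k^2=\iint a(t)a(t')K_\tau(t,t')^2\,dt\,dt'$. The result is
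$$\log D_\tau(e^b)-\int_0^\infty b(t)K_\tau(t,t)\,dt\ \ge\ \frac c2\iint_{\mathbb R_+^2}(a(t)-a(t'))^2K_\tau(t,t')^2\,dt\,dt'. \tag{26}$$

Lommel's integrals and the large-argument expansion of $J_\nu$ give two standard facts. First, $K_\tau(t,t)=\tau\rho(\tau t)$, where $\rho$ is integrable near $0$ and
$$\rho(y)=\frac y2\big(J_\nu^2-J_{\nu+1}J_{\nu-1}\big)(y)=\frac1\pi-\frac{\cos(2y-\pi\nu)}{2\pi y}+O(y^{-2})\qquad(y\to\infty).$$
Second, for fixed positive $t\ne t'$, as $\tau\to\infty$,
$$K_\tau(t,t')=\frac{\sin\tau(t-t')}{\pi(t-t')}-\frac{\cos(\tau(t+t')-\pi\nu)}{\pi(t+t')}+o(1).$$

Now average (26) over $\tau\in[T,2T]$. The average of $K_\tau(t,t)-\tau/\pi$ is $T\rho_1(Tt)$, where
$$\rho_1(y)=\int_1^2\lambda\Big(\rho(\lambda y)-\frac1\pi\Big)d\lambda.$$
This function is integrable near $0$ and is $O(y^{-2})$ at infinity. By (25), the average of the left side of (26) is at most $C+\|b\|_\infty\|\rho_1\|_1$.

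As $T\to\infty$, the average of $K_\tau(t,t')^2$ tends to $\frac1{2\pi^2}\big((t-t')^{-2}+(t+t')^{-2}\big)$ for $t\neq t'$. Fatou's lemma gives
$$\iint_{\mathbb R_+^2}(a(t)-a(t'))^2\Big(\frac1{(t-t')^2}+\frac1{(t+t')^2}\Big)dt\,dt'<\infty.$$
Since $|b(t)-b(t')|\le e^{\|b\|_\infty}|a(t)-a(t')|$, the double integral in (24) is finite. Hence $b\in\mathcal H$. ∎
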